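\documentclass[onecolumn,nofootinbib,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}

\begin{document}
\title{Singularity theorems for stable vector fields without growth bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove singularity theorems for General Relativity coupled to a Proca field with the derivative interaction $C A_\mu A^\mu\nabla_\nu A^\nu$, which can violate the pointwise energy conditions by an arbitrary amount. The existing theorem for this model assumes an exponential bound on that violation. We show that, for $8\pi Gm^2\ge 8C^2$, no bound on the field, its derivatives or the curvature is needed if the geodesic observers see a longitudinal mode free of ghosts and gradient instabilities, with squared speed at most $5/3$. An explicit initial contraction then limits the length of every future timelike curve. No symmetry is assumed. For timelike fields, a related stability condition gives a Hawking theorem with zero threshold and a Penrose theorem. We also lower the contraction required for ghost and tachyon Proca fields.
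\end{abstract}

\maketitle

\textit{Introduction.}---
The theorems of Penrose and Hawking \cite{Penrose,Hawking} deduce geodesic incompleteness from an initial contraction, a causality assumption and an energy condition. Fields with derivative interactions can violate the last of these while their perturbations remain healthy. This makes them natural candidates for avoiding singularities, and it raises the question of how much they can achieve.

A pointwise violation is not enough, because the energy condition only has to hold on average. Fewster and Galloway \cite{FG} proved theorems with exponentially damped averages, and Fewster and Kontou \cite{FK} improved them by index form methods. There are also versions for worldvolume averages, supplemented by a pointwise lower bound on the curvature \cite{GKOS}. The applications of these results to classical scalar fields assume that the amplitude stays bounded, or grows at a prescribed rate \cite{FG,FK,BFK}.

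Maldonado Torralba \cite{MT} applied the theorem of Ref.~\cite{FG} to Proca fields, with and without a cubic derivative interaction. That work is our starting point. It assumes that the negative terms in $R_{\mu\nu}v^\mu v^\nu$ are bounded by $he^{\lambda t}$ along the geodesics normal to a compact Cauchy surface. It then finds a singularity if the initial expansion satisfies $\theta<-c$, where
\begin{equation}
c=\tfrac34\lambda+\sqrt{\tfrac{9}{16}\lambda^2+3h}.
\label{eq:old}
\end{equation}
In the interacting theory these terms contain both the field and its derivatives. One therefore has to know how large both will become in order to know how much contraction is required.

In this letter we replace the growth assumption by conditions on the stability and speed of the longitudinal mode. These place no limit on the size of the field or of its derivatives. We show that they imply an averaged energy condition whose constants, above a minimum mass, depend only on the couplings of the theory.

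The idea that stability obstructs regular solutions comes from the no-go theorems for Galileon cosmologies \cite{LMR,Kobayashi}, for static wormholes \cite{Rubakov} and for dynamical spherical backgrounds \cite{Spherical}. The stability of vector bounces is studied in Refs.~\cite{Bounce,Nilsson}. Those works concern symmetric backgrounds. To our knowledge, the inequalities \eqref{eq:main} and \eqref{eq:BE} below, which require no symmetry, and the singularity theorems that they imply for this model are new.

We first state the form of the Hawking theorem that we need and apply it to the Einstein-Proca theory. We then turn to the derivative interaction and prove the main results, Theorems \ref{thm:main} and \ref{thm:timelike}. Finally, we test their hypotheses on exact solutions. Spacetime is smooth and four-dimensional, with signature $(-,+,+,+)$, and we write $B(v,w)=B_{\mu\nu}v^\mu w^\nu$ for any tensor $B_{\mu\nu}$.\\

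\textit{Relaxed Hawking theorem.}---
Throughout, spacetime is globally hyperbolic and $\Sigma$ is a smooth spacelike Cauchy surface, not necessarily compact. By a \emph{normal geodesic} we mean a future-directed unit-speed geodesic leaving $\Sigma$ orthogonally, followed for as long as it maximizes the distance from $\Sigma$. Its tangent is $v$, a dot denotes the derivative in its proper time $t$, and $\theta$ is the expansion of the congruence.

The following statement combines Riccati comparison with the modified expansion used in Bakry-\'Emery singularity theorems \cite{Case,GW,WW,LOW}. Both techniques are standard.

\begin{thm}
\label{thm:Hawking}
Let $\nu,h,\lambda\ge0$ and $n=3+\nu$. If $h\lambda=0$, set $\Theta=\sqrt{nh}$. Otherwise set
\begin{equation}
\Theta=\sqrt{nh}\,\frac{K_1(s_0)}{K_0(s_0)},\qquad s_0=\frac{2}{\lambda}\sqrt{\frac hn},
\label{eq:Theta}
\end{equation}
where $K_0,K_1$ are modified Bessel functions. Suppose that along each normal geodesic there is a locally Lipschitz function $u$ such that, for almost every $t$,
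\begin{equation}
R(v,v)\ge \dot u+\frac{u^2}{\nu}-he^{\lambda t}.
\label{eq:hyp}
\end{equation}
For $\nu=0$ we take $u=0$ and omit $u^2/\nu$. Suppose also that $\theta+u\le-\vartheta$ on $\Sigma$ for a constant $\vartheta>\Theta$. Then the solution of
\begin{equation}
n\ddot f=he^{\lambda t}f,\qquad f(0)=1,\qquad n\dot f(0)=-\vartheta
\label{eq:ode}
\end{equation}
has a first positive zero $T$, and no future timelike curve from $\Sigma$ is longer than $T$. In particular, every timelike geodesic is future incomplete.
\end{thm}

\emph{Proof.} If $h=0$, then $T=n/\vartheta$. If $h>0$ and $\lambda=0$, then $T=(n/\Theta)\operatorname{arcoth}(\vartheta/\Theta)$. In the remaining case $f=c_1K_0(s)+c_2I_0(s)$, with $s=s_0e^{\lambda t/2}$. The logarithmic time derivative of $K_0(s)$ at $t=0$ is $-\Theta/n$, and $I_0/K_0$ has positive derivative. Hence $c_2$ has the sign of $\Theta-\vartheta$, so $f\to-\infty$ and $T$ exists.

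Let $\psi=\theta+u$. The Raychaudhuri inequality $\dot\theta\le-\theta^2/3-R(v,v)$ and the Cauchy-Schwarz inequality give
\begin{equation}
\dot\psi\le-\frac{\theta^2}{3}-\frac{u^2}{\nu}+he^{\lambda t}\le-\frac{\psi^2}{n}+he^{\lambda t}.
\label{eq:Riccati}
\end{equation}
On $[0,T)$ the function $\phi=n\dot f/f$ solves $\dot\phi=-\phi^2/n+he^{\lambda t}$. Therefore $(\psi-\phi)\exp[\int_0^t(\psi+\phi)/n]$ is nonincreasing, and $\psi\le\phi$.

Each point in the future of $\Sigma$ is reached by a maximizing normal geodesic, which has no focal point before its endpoint \cite{ONeill}. If its length exceeded $T$, then $\psi$ would be continuous on $[0,T]$. This is impossible, since $\phi\to-\infty$ as $t\to T$. \hfill$\square$

Condition \eqref{eq:hyp} is an averaged one. The term $\dot u$ may be arbitrarily negative, but it contributes only boundary terms to the integral of $R(v,v)$. The term $u^2/\nu$ is what makes a bound on $u$ unnecessary.\\

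\textit{Einstein-Proca theory.}---
Consider the Lagrangian $R/(2\kappa)+\alpha F_{\mu\nu}F^{\mu\nu}+\beta A_\mu A^\mu$, with $\kappa=8\pi G$ and $F=dA$. The Einstein equations give \cite{MT}
\begin{equation}
R(v,v)=-2\kappa\left[\alpha\left(|\mathbf E|^2+|\mathbf B|^2\right)+\beta(A\cdot v)^2\right],
\label{eq:Proca}
\end{equation}
where $\mathbf E$ and $\mathbf B$ are the electric and magnetic parts of $F$ for the observer $v$. This can be negative for a ghost, $\alpha>0$, or a tachyon, $\alpha<0<\beta$. Assume, as in Ref.~\cite{MT}, that the negative terms are bounded by $he^{\lambda t}$ with $h,\lambda>0$. Theorem \ref{thm:Hawking} with $\nu=0$ then gives a singularity whenever $\sup_\Sigma\theta<-\Theta$.

This threshold is always smaller than \eqref{eq:old}. To see it, we use the index functional of Ref.~\cite{FK}, evaluated on the curvature bound,
\begin{equation}
\mathcal I[f]=\int_0^\infty\left(3\dot f^2+he^{\lambda t}f^2\right)dt .
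\end{equation}
Let $f_0=K_0(s)/K_0(s_0)$ and $f_1=e^{-ct/3}$. Since $h=c(2c/3-\lambda)/2$, we have $\mathcal I[f_1]=c$. Integration by parts gives $\mathcal I[f_0]=\Theta$ and $c-\Theta=\mathcal I[f_1-f_0]>0$. The ratio $c/\Theta$ is unbounded: as $h\to0$ at fixed $\lambda$, one has $c\to3\lambda/2$ while $\Theta\sim3\lambda/[2\ln(1/s_0)]\to0$.

No smaller threshold follows from the curvature bound alone. For $\vartheta<\Theta$ the solution of \eqref{eq:ode} with $n=3$ is positive and tends to infinity. The metric $-dt^2+f^2d\mathbf x^2$ with toroidal slices is then future complete, although $R(v,v)=-he^{\lambda t}$ and $\theta(0)=-\vartheta$. To go further we must use the dynamics of the field.\\

\textit{Self-derivative interactions.}---
We now consider the generalized Proca action \cite{Heisenberg,BJH}
\begin{equation}
\int d^4x\sqrt{-g}\left(\frac{R}{2\kappa}-\frac14F_{\mu\nu}F^{\mu\nu}-\frac12m^2Y+CY\nabla_\mu A^\mu\right),\qquad Y=A_\mu A^\mu,
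\label{eq:action}
\end{equation}
with $C\neq0$ and $m^2$ real. We allow additional minimally coupled matter that does not couple to $A$ and obeys the strong energy condition. Its trace-reversed stress tensor $\tau_{\mu\nu}$ thus satisfies $\tau(k,k)\ge0$ for every causal $k$.

We measure lengths in units of $\sqrt\kappa/|C|$ and $A$ in units of $\operatorname{sgn}(C)/\sqrt\kappa$. This sets $\kappa=C=1$ and replaces $m^2$ by
\begin{equation}
M=\kappa m^2/C^2 .
\end{equation}
Let $S_{\mu\nu}=\nabla_\mu A_\nu+\nabla_\nu A_\mu$, with trace $S$. The vector equation is
\begin{equation}
\nabla_\mu F^{\mu\nu}=J^\nu\equiv(M-S)A^\nu+\nabla^\nu Y .
\label{eq:vector}
\end{equation}
The interaction density is $Y\partial_\mu(\sqrt{-g}\,g^{\mu\nu}A_\nu)$. Varying the metric in it and integrating by parts gives the stress tensor\footnote{The Einstein equation displayed in Ref.~\cite{MT} lacks the contribution $\nabla_{(\mu}X_{\nu)}-\frac12g_{\mu\nu}\nabla_\rho X^\rho$, with $X_\mu=2YA_\mu$. The expression used here reproduces the cosmological equations of Ref.~\cite{Nakamura}.} $2A_{(\mu}\nabla_{\nu)}Y-SA_\mu A_\nu-g_{\mu\nu}A^\rho\nabla_\rho Y$. The trace-reversed Einstein equations are then
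\begin{equation}
R_{\mu\nu}=\tau_{\mu\nu}+T^F_{\mu\nu}+MA_\mu A_\nu+2A_{(\mu}\nabla_{\nu)}Y-S\left(A_\mu A_\nu-\tfrac12Yg_{\mu\nu}\right),
\label{eq:Einstein}
\end{equation}
where $T^F_{\mu\nu}$ is the Maxwell stress tensor.

To find how the longitudinal mode propagates, take the divergence of \eqref{eq:vector} and use $\Box A_\nu=J_\nu+\frac12\nabla_\nu S+R_{\nu\mu}A^\mu$. The derivatives of $S$ cancel, leaving
\begin{equation}
\mathcal E\equiv\tfrac12\left(MS+S_{\mu\nu}S^{\mu\nu}-S^2+F_{\mu\nu}F^{\mu\nu}\right)+2A\cdot J+2R(A,A)=0 .
\end{equation}
Here we substitute, from \eqref{eq:vector} and \eqref{eq:Einstein},
\begin{align*}
A\cdot J&=(M-S)Y+S(A,A),\\
R(A,A)&=(\tau+T^F)(A,A)+MY^2+2YS(A,A)-\tfrac12SY^2 .
\end{align*}
After the St\"uckelberg replacement $A\to A+d\pi$, the only second derivatives in $\mathcal E$ are those of $\pi$. Its linearization has principal part $Z^{\mu\nu}\nabla_\mu\nabla_\nu\delta\pi$, where $Z^{\mu\nu}=2\,\partial\mathcal E/\partial S_{\mu\nu}$. Explicitly,
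\begin{equation}
Z_{\mu\nu}=2\left(S_{\mu\nu}-Sg_{\mu\nu}\right)+\left(M-4Y-2Y^2\right)g_{\mu\nu}+4(1+2Y)A_\mu A_\nu .
\label{eq:Z}
\end{equation}
On a fixed spacetime, this effective metric was derived by \"Unl\"ut\"urk, Coates and Ramazano\u{g}lu \cite{UCR}. The additional terms $8YA_\mu A_\nu-2Y^2g_{\mu\nu}$ come from mixing with gravity, as for the scalar theory of Ref.~\cite{DPSV}. In the vacuum $A=0$ we have $Z_{\mu\nu}=Mg_{\mu\nu}$.

We call the mode \emph{stable} for a unit timelike observer $v$ if
\begin{equation}
z\equiv-Z(v,v)>0,\qquad Z(e,e)\ge0\quad\text{for every unit }e\perp v .
\label{eq:stable}
\end{equation}
These are the usual conditions excluding ghosts and gradient instabilities in that frame. The phase speed $c_s(e)\ge0$ is the larger root of $Z(e+c_sv,e+c_sv)=0$. The other root is $-c_s(-e)$, so
\begin{equation}
Z(e,e)=z\,c_s(e)\,c_s(-e),\qquad Z(v,e)=\tfrac12z\left[c_s(e)-c_s(-e)\right].
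\label{eq:speeds}
\end{equation}

The key step is to eliminate $S_{\mu\nu}$ from the Ricci tensor in favour of $Z_{\mu\nu}$. Writing $Z=Z^\mu{}_\mu$, we invert \eqref{eq:Z} to obtain
\begin{equation}
S=\tfrac23M-2Y-\tfrac16Z,\qquad
2S_{\mu\nu}=Z_{\mu\nu}-\tfrac13\left(Z-M-6Y^2\right)g_{\mu\nu}-4(1+2Y)A_\mu A_\nu .
\label{eq:inverse}
\end{equation}
Define $X_\mu=2YA_\mu$, so that $2A_{(\mu}\nabla_{\nu)}Y=\nabla_{(\mu}X_{\nu)}-YS_{\mu\nu}$. Inserting \eqref{eq:inverse} in \eqref{eq:Einstein} gives an identity valid on every solution,
\begin{align}
R_{\mu\nu}={}&\nabla_{(\mu}X_{\nu)}+\tau_{\mu\nu}+T^F_{\mu\nu}+\tfrac1{12}(Z+2M)\left(2A_\mu A_\nu+Yg_{\mu\nu}\right)-\tfrac12YZ_{\mu\nu}\nonumber\\
&+Y(1+Y)\left(4A_\mu A_\nu-Yg_{\mu\nu}\right).
\label{eq:identity}
\end{align}

Along a normal geodesic we write $A=-av+be$, with $b\ge0$ and $e$ a unit vector orthogonal to $v$, arbitrary where $b=0$. Thus $a=A\cdot v$ and $Y=b^2-a^2$, and both $a$ and $b^2$ are smooth in $t$. We can now state the main result.

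\begin{thm}
\label{thm:main}
Consider a solution of \eqref{eq:vector} and \eqref{eq:Einstein}. Suppose that along every normal geodesic the longitudinal mode is stable for $v$, with $c_s^2\le5/3$ in every direction. Let $\bar M=\max(M,8)$ and
\begin{equation}
u=2aY+\tfrac18\,a\max\left(5a^2-6b^2,\,0\right).
\label{eq:u}
\end{equation}
Then, almost everywhere along each normal geodesic,
\begin{equation}
R(v,v)\ge\dot u+\frac{u^2}{22}-\frac{\bar M^2}{144}-\frac23(\bar M-M)a^2 .
\label{eq:main}
\end{equation}
If moreover $M\ge8$ and $\theta+u\le-\vartheta<-5M/12$ on $\Sigma$, then no future timelike curve from $\Sigma$ is longer than
\begin{equation}
T=\frac{60}{M}\operatorname{arcoth}\frac{12\vartheta}{5M}.
\label{eq:T}
\end{equation}
\end{thm}

\emph{Proof.} Let $j=Z(v,e)$ and $E=F(v,e)$, and let $\Pi=Z-z$ be the trace of $Z_{\mu\nu}$ over the space orthogonal to $v$. By \eqref{eq:speeds},
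\begin{equation}
0\le\Pi\le5z,\qquad |j|\le\tfrac12\sqrt{5/3}\;z\le\tfrac23z .
\label{eq:cone}
\end{equation}
We contract \eqref{eq:identity} with $v$ and use the geodesic equation, $\tau(v,v)\ge0$ and $T^F(v,v)\ge E^2/2$. This gives
\begin{align}
R(v,v)-\frac{d}{dt}(2aY)\ge{}&\tfrac12E^2+\tfrac1{12}\left[(5b^2-3a^2)z+(3a^2-b^2)\Pi\right]\nonumber\\
&+\tfrac16M(3a^2-b^2)+Y(1+Y)(3a^2+b^2).
\label{eq:base}
\end{align}
The function $u$ is locally Lipschitz. For any smooth $q(t)$, the derivative of $\max(q,0)$ vanishes almost everywhere on the set $q\le0$. It is therefore enough to consider two cases.

\begin{itemize}
\item $6b^2\ge5a^2$. Here $u=2aY$, and $\dot u=d(2aY)/dt$ almost everywhere. The square bracket in \eqref{eq:base} is affine in $\Pi$. It equals $(5b^2-3a^2)z\ge0$ at $\Pi=0$ and $12a^2z\ge0$ at $\Pi=5z$, so it is nonnegative. Also,
\[
\tfrac16M(3a^2-b^2)\ge\tfrac16\bar M(3a^2-b^2)-\tfrac12(\bar M-M)a^2 .
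\]
Substituting $b^2=a^2+Y$, we obtain
\begin{align}
R(v,v)-\dot u-\frac{u^2}{22}\ge{}&a^2\left(\tfrac13\bar M+4Y+3Y^2\right)+Y^2\left(\tfrac9{11}a^2+Y\right)\nonumber\\
&+\left(Y^2-\tfrac16\bar MY\right)-\tfrac12(\bar M-M)a^2 .
\end{align}
The first term is nonnegative because $4Y+3Y^2\ge-4/3$. The second is nonnegative because $Y\ge-a^2/6$. The third is at least $-\bar M^2/144$. This proves \eqref{eq:main}.

\item $6b^2<5a^2$. Put $x=b^2/a^2\in[0,5/6)$. Then $u=a^3(10x-11)/8$ and
\begin{equation}
\dot u-\frac{d}{dt}(2aY)=\tfrac38(5a^2-2b^2)\,\dot a-\tfrac34\,a\,\frac{db^2}{dt}.
\label{eq:extra}
\end{equation}
The geodesic equation gives $\dot a=S(v,v)/2$ and $db^2/dt=b\,[S(v,e)+F(v,e)]$. By \eqref{eq:inverse}, these become
\begin{align}
12\,\dot a&=\Pi-2z-M-12a^2-6Y(3a^2+b^2),\\
\frac{db^2}{dt}&=\tfrac12bj+bE-2(1+2Y)ab^2 .
\end{align}
Subtracting \eqref{eq:extra} from \eqref{eq:base} and collecting terms, we find
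\begin{align}
R(v,v)-\dot u-\frac{u^2}{22}\ge{}&\left(\tfrac1{16}a^2+\tfrac7{24}b^2\right)z+\tfrac38abj+\tfrac1{96}(9a^2-2b^2)\Pi\nonumber\\
&+\tfrac12\left(E+\tfrac34ab\right)^2+Mp_1a^2+p_2a^4+p_3a^6,
\label{eq:caseII}
\end{align}
where
\begin{align}
p_1&=\tfrac{21}{32}-\tfrac{11}{48}x,\qquad p_2=x^2-\tfrac{17}{32}x-\tfrac98,\nonumber\\
p_3&=\tfrac1{16}(1-x)(3+19x-10x^2)-\tfrac1{1408}(11-10x)^2 .
\end{align}
By \eqref{eq:cone}, the first line on the right of \eqref{eq:caseII} is at least $z(|a|-2b)^2/16\ge0$. On $[0,5/6]$ we have $9/20\le p_1\le2/3$ and $p_2\ge-9/8-(17/64)^2>-6/5$. On the same interval $p_3''<(60x-58)/16<0$, and the endpoint values of $p_3$ are $13/128$ and $107/864-1/198$. Both exceed $1/10$, so $p_3>1/10$ by concavity. Finally, $Mp_1\ge\frac{18}5-\frac23(\bar M-M)$. Therefore
\begin{equation}
R(v,v)-\dot u-\frac{u^2}{22}\ge\tfrac1{10}a^2(a^2-6)^2-\tfrac23(\bar M-M)a^2,
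\label{eq:slow}
\end{equation}
which again implies \eqref{eq:main}.
\end{itemize}

For $M\ge8$ the last term of \eqref{eq:main} vanishes. Theorem \ref{thm:Hawking} with $n=25$, $h=M^2/144$ and $\lambda=0$ gives $\Theta=5M/12$ and the bound \eqref{eq:T}. \hfill$\square$

In the original units $u$ carries a factor $\kappa C$, and the conditions read
\begin{equation}
\kappa m^2\ge8C^2,\qquad \sup_\Sigma\,(\theta+u)<-\frac{5\sqrt\kappa\,m^2}{12\,|C|}.
\end{equation}
They involve only the couplings and the initial data. The vector may change causal character, and the speed condition allows moderately superluminal propagation. Any future complete solution with such data must develop a ghost, lose gradient stability or exceed that speed, for a normal observer and by time $T$. Here we count the degenerate case $z=0$ as a ghost.

The theorem also has consequences for $M<8$, which includes the massless case and the dark energy models with $m^2<0$.

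\begin{itemize}
\item If $6b^2<5a^2$ along the normal geodesics, there is again no need for a growth bound. The right-hand side of \eqref{eq:slow} has a finite minimum $-h$ over $a$, depending only on $M$. Theorem \ref{thm:Hawking} gives the threshold $5\sqrt h$.
\item In general it suffices to assume $a^2\le a_*^2e^{\lambda t}$. Theorem \ref{thm:Hawking} then applies with $n=25$ and $h=\frac49+\frac23(8-M)a_*^2$. No growth bound on the spatial components or on the derivatives of $A$ is required.
\end{itemize}

\textit{Timelike fields.}---
When $A$ is timelike, as in cosmology, it is natural to impose stability in its rest frame. With a lower bound on the speed instead of an upper one, this controls all causal geodesics at once and removes the threshold.

\begin{thm}
\label{thm:timelike}
Consider a solution of \eqref{eq:vector} and \eqref{eq:Einstein} with $M>3$, and set $\nu=4M/[3(M-3)]$. Suppose that, at each point of $J^+(\Sigma)$ where $A\ne0$, the vector $A$ is timelike and the longitudinal mode is stable in its rest frame, with $c_s^2\ge3/5$ in every direction. Then every causal vector $k$ on $J^+(\Sigma)$ satisfies
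\begin{equation}
R(k,k)\ge k^\mu k^\nu\nabla_\mu X_\nu+\frac{(X\cdot k)^2}{\nu}.
\label{eq:BE}
\end{equation}
Consequently:

(i) If $\theta+X\cdot v\le-\vartheta<0$ on $\Sigma$, no future timelike curve from $\Sigma$ is longer than $(3+\nu)/\vartheta$.

(ii) Suppose that $\Sigma$ is connected and noncompact, and contains a closed two-surface on which $\theta_k+X\cdot k<0$ for every future null normal $k$, where $\theta_k$ is the null expansion. Then spacetime is future null geodesically incomplete.
\end{thm}

\emph{Proof.} Where $A=0$, inequality \eqref{eq:BE} follows directly from \eqref{eq:identity}. Elsewhere, let $w$ be the future unit vector parallel to $A$. Since \eqref{eq:BE} is quadratic in $k$, we may take $k=w+Ve$, with $0\le V\le1$ and $e$ a unit vector orthogonal to $w$. Define $z$, $j$ and $\Pi$ as before, with $w$ in place of $v$, and put $c_0=\sqrt{3/5}$.

If $c_1\ge c_2\ge c_0$, then $c_1c_2\ge c_0^2+c_0(c_1-c_2)$. Hence \eqref{eq:speeds} implies
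\begin{equation}
Z(e,e)\ge c_0^2z+2c_0|j|,\qquad \Pi\ge3c_0^2z+2c_0|j| .
\end{equation}
After contraction with $k$, the terms of \eqref{eq:identity} that contain $Z$ or $Z_{\mu\nu}$ equal $|Y|/12$ times
\begin{align}
&(3-V^2)(z+\Pi)+6\left[-z+2Vj+V^2Z(e,e)\right]\nonumber\\
&\qquad\ge(3c_0^2-1)(3+V^2)z+10c_0(V-c_0)^2|j|\ge0 .
\end{align}
Using $3-V^2\ge(3+V^2)/2$, the remaining terms that are algebraic in $A$ satisfy
\begin{align}
&|Y|\left[\tfrac16M(3-V^2)+Y(1+Y)(3+V^2)\right]\nonumber\\
&\qquad\ge|Y|(3+V^2)\left[\frac3M\Bigl(Y+\frac M6\Bigr)^2+\Bigl(1-\frac3M\Bigr)Y^2\right]\ge\frac{4|Y|^3}{\nu}.
\end{align}
Since $(X\cdot k)^2=4|Y|^3$ and $(\tau+T^F)(k,k)\ge0$, this proves \eqref{eq:BE}.

Part (i) is Theorem \ref{thm:Hawking} with $u=X\cdot v$ and $h=0$. For part (ii), follow an affinely parametrized null geodesic normal to the surface and set $\psi=\theta_k+X\cdot k$. As in \eqref{eq:Riccati}, the null Raychaudhuri equation gives $\psi'\le-\psi^2/(2+\nu)$. Since $\psi$ is initially negative, the geodesic has a focal point if it is future complete. Penrose's argument, in the form of Proposition 2.8 of Ref.~\cite{FK}, now applies. It states that a globally hyperbolic spacetime with noncompact Cauchy surfaces is future null incomplete if every future complete null geodesic normal to some compact achronal spacelike two-surface has a focal point. \hfill$\square$

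The zero threshold in (i) cannot be relaxed, as Minkowski space with $A=0$ shows. In the original units $X_\mu=2\kappa CYA_\mu$, so the initial conditions of Hawking and Penrose are recovered as $C\to0$.\\

\textit{Examples.}---
Take a spatially flat Robertson-Walker metric with comoving observer $v$, a perfect fluid, and $A=-a(t)v$ with $a>0$ and $M\ge8$. The vector equation, the Friedmann equation and the conservation of the fluid are
\begin{equation}
\theta=-\frac{M}{2a},\qquad \rho=\frac{M^2}{12a^2}+\frac{Ma^2}{2},\qquad \rho+p=\frac{(6a^4-M)\,\dot a}{3a^2}.
\end{equation}
Since $\theta\ne0$, they imply the remaining Einstein equation. From \eqref{eq:Z} we get
\begin{equation}
z=6a^4-M,\qquad Z(e,e)=4\dot a-\tfrac13M+4a^2-2a^4,\qquad j=0 .
\end{equation}
The no-ghost condition and the speed $c_s^2=Z(e,e)/z$ agree with the results of cosmological perturbation theory, Eqs.~(2.10)--(2.12) of Ref.~\cite{Nakamura}. This is an independent check of \eqref{eq:Z}. The first two examples below belong to this family.

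\begin{itemize}
\item \emph{The hypotheses allow unbounded violations.} Let $\dot a=2a^4-a^2-M/6$, with $a_0=a(0)$ large. Then $z>0$ and $c_s=1$. The fluid is very stiff, $p\propto\rho^3$ at large $a$, and it obeys the strong energy condition since $\rho,p>0$. Theorems \ref{thm:main} and \ref{thm:timelike} both apply. The field diverges at a time $t_*\sim1/(6a_0^3)$, which scales with $a_0$ in the same way as the bound \eqref{eq:T}, $T\sim200/(11a_0^3)$. Since $\dot\theta>0$, the timelike and null convergence conditions fail for all $t\ge0$. Moreover, $R(v,v)\sim-Ma^2\to-\infty$ as $t\to t_*$. Hence the exponential bound of Ref.~\cite{MT} fails for every $h$ and $\lambda$, as does the pointwise bound required in Ref.~\cite{GKOS}.

\item \emph{The condition on the longitudinal mode cannot be dropped.} For dust and $6a_0^4>M$,
\begin{equation}
\dot a=\frac M4\,\frac{6a^4+M}{6a^4-M}.
\end{equation}
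The solution exists for all $t\ge0$, and $a\sim Mt/4$. The scale factor is proportional to $\rho^{-1/3}$, so it decays as $t^{-2/3}$ and its time integral diverges. The spacetime is therefore future causally geodesically complete, although $\theta+u$ is arbitrarily negative for large $a_0$. In agreement with Theorem \ref{thm:main}, there is a gradient instability: $Z(e,e)<0$ at large $a$.

\item \emph{Some restriction on the mass is needed.} For $M=0$, Minkowski space with a constant vector satisfying $Y=-1/2$ is a solution. It has $Z_{\mu\nu}=\frac32g_{\mu\nu}$, so the mode is stable and luminal in every frame. For a highly boosted vector, $\theta+u=\theta+X\cdot v=-a$ on a flat slice, and this is arbitrarily negative. Thus at $M=0$ no threshold on these quantities alone can imply incompleteness.
\end{itemize}

To summarize, the stability of the longitudinal mode, together with a restriction on its speed, imposes an averaged energy condition on the cubic vector theory. Above a minimum mass this forces singularities without symmetry and without any bound on the growth of the field or of the curvature. We do not claim that the numerical limits on the mass and the speed, or the threshold in Theorem \ref{thm:main}, are optimal. Their best values remain open, as does the extension to vector interactions with nonminimal couplings to gravity.

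\end{document}
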